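\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\As}{\mathcal A}
\newcommand{\Ts}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ymin}{y_{\min}}
\newcommand{\ymax}{y_{\max}}
\newcommand{\eqd}{\overset{d}{=}}

\title[The ancestral limit at an unstable equilibrium]{The law of the ancestral limit at an unstable equilibrium of the mutation--selection equation}
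\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the probability that an individual is unfit, given its ancestral selection graph, in the deterministic mutation--selection model. For pairwise interaction, Baake, Cordero and Hummel proved that this probability has a Bernoulli limit unless the population starts at an unstable equilibrium, and they asked for the law of the limit in that case. We show that it consists of atoms at $0$ and $1$, whose masses are given by the neighbouring equilibria, and of a strictly positive, real-analytic density on $(0,1)$. This holds for every monotone interaction between boundedly many individuals and every positive mutation rate. For pairwise interaction, we also obtain the asymptotics of the density at both endpoints. In particular, we confirm the absolute continuity suggested by the numerical results of Mach, Sturm and Swart for cooperative branching.
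\end{abstract}
\maketitle

\section{Introduction}
Many differential equations of population genetics can be read backward in time. One samples an individual and follows every line that may have affected its type. This produces the ancestral selection graph (ASG) of Krone and Neuhauser \cite{KN}, which is a random tree if the population is infinite. Suppose that a proportion $y_0$ of the population was unfit at time $t$ before the present, and let $H_t(y_0)$ be the probability that the sampled individual is unfit, given the tree. The mean of $H_t(y_0)$ solves the mutation--selection equation. Its distribution tells us how much the genealogy reveals about the type.

\smallskip

Baake, Cordero and Hummel \cite{BCH} developed this picture for pairwise interaction, where the equation can be bistable. Their stochastic representation of the equilibria \cite[Sect.~2.7]{BCH} says that $H_t(y_0)$ converges to a limit $H_\infty(y_0)$, and that this limit is a Bernoulli variable unless $y_0$ is an unstable equilibrium in $(0,1)$. In the terminology of Aldous and Bandyopadhyay \cite{AB}, a Bernoulli limit means that the underlying recursive tree process is endogenous. General criteria for endogeny are due to Warren \cite{Warren} and to Johnson, Podder and Skerman \cite{JPS}.

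\smallskip

Much less is known at an unstable equilibrium. For cooperative branching, which is a special case of pairwise interaction, Mach, Sturm and Swart \cite{MSS} proved that the limit is not Bernoulli. They computed its first two moments, found an atom, and characterised its law by a distributional equation. Their numerical data suggest that the rest of the law is absolutely continuous. To describe this law is the first open question in \cite[Sect.~2.9]{BCH}. To our knowledge, even the absence of atoms in $(0,1)$ has not been proved.

\smallskip

In this article, we answer the question and thereby extend the theorem of \cite{BCH} to all initial values. Apart from atoms at $0$ and $1$, the law has a strictly positive, real-analytic density. The result is not restricted to pairwise interaction. It holds for all monotone interactions, a class that produces every polynomial selection term, and it requires no assumption on the other equilibria. For pairwise interaction, we find in addition how the density behaves at $0$ and at $1$.

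\smallskip

The limit solves a distributional equation that is nonlinear and has purely discrete coefficients. The Fourier method for linear equations, due to Liu \cite{Liu} and extended by Leckey \cite{Leckey}, therefore does not apply directly. Our starting point is that the law becomes self-similar under random affine maps once it is weighted by $x(1-x)$. We can then linearise on small scales, as Kaufman \cite{Kaufman} did for nonlinear images of Bernoulli convolutions (see \cite{BB,BY} for recent developments), and improve the Fourier decay step by step in the spirit of \cite{Liu}. This gives absolute continuity. Analyticity comes from a complex form of the Moore--Shannon inequality \cite{MS}: a shift of the log-odds at a vertex can be realised by smaller shifts at its children. We combine this with the splitting into a regular and a small part that is familiar from proofs of Wiener's lemma.

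\smallskip

Section~\ref{sec:main} sets up the model and states the results. The atoms are identified in Section~\ref{sec:atoms}. Absolute continuity is proved in Section~\ref{sec:ac}, and analyticity and positivity in Section~\ref{sec:analytic}. Section~\ref{sec:boundary} deals with the endpoints.

\section{Main results and constructions}\label{sec:main}
\subsection{The mutation--selection equation with monotone interaction}
As in \cite{BCH}, type $1$ is unfit and type $0$ is fit.

\begin{definition}[Gate]
A \emph{gate} of arity $k=k_G\geq0$ is a non-decreasing map $G:\{0,1\}^k\to\{0,1\}$ that depends on each of its $k$ arguments. It is \emph{branching} if $k\geq2$. We extend $G$ to $[0,1]^k$ by $G(x)=\E[G(\omega)]$, where $\omega_1,\dots,\omega_k$ are independent Bernoulli variables with means $x_1,\dots,x_k$. We write $\bar G(y)=G(y,\dots,y)$.
\end{definition}

The extension is affine in each variable. The gates of arity $0$ are the constants $1$ and $0$, and the only gate of arity $1$ is the identity. We assign rates $r_G\geq0$ to finitely many gates and put $|r|=\sum_G r_G$. The constants $1$ and $0$ describe mutation and have rates $u\nu_1$ and $u\nu_0$, where $\nu_0+\nu_1=1$. We assume $u>0$ throughout. The frequency $y(t;y_0)$ of type $1$ is the solution of
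\begin{equation}\label{eq:ode}
\frac{\dd y}{\dd t}=F(y),\qquad F(y)=\sum_G r_G\big(\bar G(y)-y\big),\qquad y(0)=y_0\in[0,1].
\end{equation}
Note that $F(0)\geq0\geq F(1)$. The solution is monotone in $t$ and converges to an equilibrium $y_\infty(y_0)$.

Put $x_1\oplus x_2=x_1+x_2-x_1x_2$. \emph{Pairwise interaction} is the case in which the branching gates are $x_1x_2$, at rate $s$, and $x_1(x_2\oplus x_3)$, at rate $\gamma$. It gives the equation of \cite{BCH}, with
\begin{equation}\label{eq:pair}
F(y)=-y(1-y)\big[s+\gamma(1-y)\big]+u\nu_1(1-y)-u\nu_0y.
\end{equation}

\begin{remark}
Every selection term $y(1-y)S(y)$ with a polynomial $S$ can be obtained from gates. Indeed, let $n\geq\deg S+2$ and write $y+\varepsilon y(1-y)S(y)=\sum_j b_j\binom nj y^j(1-y)^{n-j}$. For small $\varepsilon>0$ we have $0=b_0<\dots<b_n=1$. Now give the gate $\mathbf 1\{\omega_1+\dots+\omega_n\geq j\}$ the rate $(b_j-b_{j-1})/\varepsilon$. Such Bernstein representations of selection are studied in \cite{CHS}.
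\end{remark}

\subsection{The embedded ASG and a distributional equation}
Start from a single leaf. Independently for each leaf and each gate $G$, at rate $r_G$, the leaf becomes a vertex labelled $G$ whose children are $k_G$ new leaves. Put the value $y$ on all leaves present at time $t$, evaluate the gates towards the root, and let $H_t(y)$ be the value at the root. For pairwise interaction, $H_t(y)$ is the variable $H(a_t,y)=\mathcal H(\mathscr T_t,y)$ of \cite{BCH}, started from a single line.

We recall in Section~\ref{sec:atoms} that $\E[H_t(y_0)]=y(t;y_0)$ and that $H_\infty(y_0)=\lim_{t\to\infty}H_t(y_0)$ exists almost surely. The limit has mean $y_\infty(y_0)$ and solves
\begin{equation}\label{eq:rde}
X\eqd \mathbf G(X_1,\dots,X_{k_{\mathbf G}}).
\end{equation}
Here $X$ takes values in $[0,1]$, $\Pb(\mathbf G=G)=r_G/|r|$, and the $X_i$ are copies of $X$, independent of each other and of $\mathbf G$. This is the higher-level equation of \cite{MSS}.

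\subsection{The law of the limit}\label{sec:law}
We call an equilibrium $y_c$ \emph{repelling} if $y_c\in(0,1)$ and $F'(y_c)>0$. In this case, $F$ has zeros in $[0,1]$ on both sides of $y_c$. We denote the nearest ones by $y_-<y_c<y_+$. The following is our main result.

\begin{theorem}[Law of the limit]\label{thm:main}
Consider any monotone interaction with $u>0$, and let $y_0\in[0,1]$.
\begin{enumerate}
\item[(a)] If $y_0$ is not a repelling equilibrium, then $H_\infty(y_0)$ is Bernoulli with parameter $y_\infty(y_0)$.
\item[(b)] If $y_c$ is a repelling equilibrium, then the law of $H_\infty(y_c)$ is
\begin{equation}\label{eq:law}
(1-y_+)\,\delta_0+y_-\,\delta_1+(y_+-y_-)\,f(x)\dd x,
\end{equation}
where $f$ is a strictly positive, real-analytic probability density on $(0,1)$. This law is the only solution of \eqref{eq:rde} with mean $y_c$ that is not Bernoulli.
\end{enumerate}
\end{theorem}

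Part (a), and the fact that the limit in (b) is not Bernoulli, are essentially known \cite{BCH,MSS,JPS}. For cooperative branching, so are the atom at $1$ and the uniqueness statement \cite{MSS}. We include short proofs in our generality. The main new assertion is the one about $f$. It is a consequence of the following dichotomy.

\begin{theorem}[Point mass or analytic density]\label{thm:reg}
Let $(q_G)$ be a probability distribution on a finite set of branching gates. Let $\mu$ be a probability measure on $(0,1)$ that satisfies
\begin{equation}\label{eq:red}
\mu=\sum_G q_G\,G_*\big(\mu^{\otimes k_G}\big),
\end{equation}
where $G_*$ denotes the push-forward. Then either $\mu$ is a point mass, or $\mu$ has a strictly positive, real-analytic density on $(0,1)$. In the second case, the density of $\log(x/(1-x))$ under $\mu$ extends holomorphically to a horizontal strip around $\R$.
\end{theorem}

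Point masses do occur: $\delta_{1/2}$ solves \eqref{eq:red} for the majority of three. In Theorem~\ref{thm:main}, they are ruled out by mutation. Theorem~\ref{thm:reg} is proved in Sections~\ref{sec:ac} and~\ref{sec:analytic}, and Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:atoms}.

\subsection{Application: pairwise interaction}\label{sec:pairwise}
Let $F$ be given by \eqref{eq:pair}. There is a repelling equilibrium if and only if $F$ has three distinct zeros $\ymin<y_c<\ymax$ in $[0,1]$. Assume that this is the case, so that $y_-=\ymin$ and $y_+=\ymax$. Put
\begin{equation}\label{eq:abc}
a=\frac{\ymin+y_c-\ymax}{\ymin+y_c},\qquad b=\frac{\ymin}{\ymin+y_c},\qquad c=\frac{\ymax-\ymin}{\ymin+y_c}.
\end{equation}
We will see that $0\leq a<b<1/2$, and that $a=0$ if and only if $s=\nu_0=0$.

\begin{theorem}[Behaviour at the endpoints]\label{thm:boundary}
There are constants $C_0,C_1,\kappa_0,\kappa_1>0$ such that, as $x\downarrow0$,
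\[
f(x)\sim\begin{cases}C_0\,x^{\kappa_0-1}\,|\log x|^{-3/2},& s+\nu_0>0,\\ C_0\,x^{\kappa_0-1},& s=\nu_0=0,\end{cases}
\qquad\quad f(1-x)\sim C_1\,x^{\kappa_1-1}\,|\log x|^{-3/2}.
\]
If $X_1,X_2$ are independent with density $f$, the exponents are determined by
\[
\E\big[(X_1\oplus X_2)^{-\kappa_0}\big]=\big(\sqrt{ab}+\sqrt{ab+c}\,\big)^{-2},\qquad \E\big[(1-X_1)^{-\kappa_1}\big]=\frac1{2b}.
\]
Moreover, $\kappa_1<c<1$. In particular, $f$ is always unbounded near $1$.
\end{theorem}

The proof is given in Section~\ref{sec:boundary}.

\begin{remark}[Cooperative branching]
The example in \cite{MSS} has $s=\nu_0=0$, $u=1$ and $\gamma>4$, and the two types are interchanged. The measure $\underline\nu_{\rm mid}$ studied there is the law of $1-H_\infty(y_c)$. By our results, it is the sum of its atom at $0$ and a positive analytic density, which is unbounded near $0$ and follows a pure power law near $1$.
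\end{remark}

\subsection{Open questions}
\begin{enumerate}
\item The exponents $\kappa_0$ and $\kappa_1$ are given in terms of $f$. Can they be expressed directly through the parameters?
\item Our argument yields some strip of holomorphy, but not the largest one. How wide is it?
\item We describe the endpoints for pairwise interaction only. What happens for general gates, in particular if $y_-$ or $y_+$ is a multiple zero of $F$?
\end{enumerate}

\section{The variance and the atoms: proofs related to Section~\ref{sec:law}}\label{sec:atoms}
We write $w(x)=x(1-x)$ from now on. A variable $X\in[0,1]$ with mean $y$ has variance at most $w(y)$, with equality if and only if it is Bernoulli.

We first recall the argument of \cite{BCH} for the convergence of $H_t=H_t(y_0)$. Conditioning on the first transition gives, for bounded measurable $\psi$,
\begin{equation}\label{eq:forward}
\frac{\dd}{\dd t}\E[\psi(H_t)]=\sum_G r_G\Big(\E\big[\psi\big(G(H_t^{(1)},\dots,H_t^{(k_G)})\big)\big]-\E[\psi(H_t)]\Big),
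\end{equation}
where the $H_t^{(i)}$ are independent copies of $H_t$. The choice $\psi(x)=x$ yields $\E[H_t(y_0)]=y(t;y_0)$. Hence the conditional mean of $H_{t+h}(y_0)$, given the tree up to time $t$, is $H_t(y(h;y_0))$. Since $H_t(\cdot)$ is non-decreasing and $y(\cdot\,;y_0)$ is monotone, $H_t(y_0)$ is a bounded sub- or supermartingale. It therefore converges almost surely. Decomposing at the root shows that the limit solves \eqref{eq:rde}.

\begin{lem}[Variance equation]\label{lem:variance}
Let $y\in(0,1)$ be an equilibrium.
\begin{enumerate}
\item[(a)] If $F'(y)\leq0$, every solution of \eqref{eq:rde} with mean $y$ is Bernoulli.
\item[(b)] If $F'(y)>0$, then $H_\infty(y)$ is not Bernoulli, and every solution of \eqref{eq:rde} with mean $y$ that is not Bernoulli has the law of $H_\infty(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $I\subset\{1,\dots,k_G\}$, let $G_I$ be the mixed derivative of $G$ in the variables $(x_i)_{i\in I}$ at $(y,\dots,y)$. Then $G(x)=\sum_I G_I\prod_{i\in I}(x_i-y)$. If $X_1,X_2,\dots$ are i.i.d.\ with mean $y$ and variance $v$, it follows that $\sum_G r_G\big(\E[(G(X_1,\dots,X_{k_G})-y)^2]-v\big)$ equals
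\[
\Psi(v)=\sum_G r_G\Big((\bar G(y)-y)^2+\sum_{I\neq\varnothing}G_I^2\,v^{|I|}-v\Big).
\]
So the variance of any solution of \eqref{eq:rde} with mean $y$ is a zero of $\Psi$. In particular, $\Psi(w(y))=0$. The polynomial $\Psi$ is convex on $[0,\infty)$, and $\Psi(0)>0$ because $u>0$. Let $\omega$ have i.i.d.\ Bernoulli$(y)$ coordinates. Since $\partial_iG(\omega)\in\{0,1\}$,
\[
\sum_{I\ni i}G_I^2\,w(y)^{|I|-1}=\E\big[(\partial_iG(\omega))^2\big]=\partial_iG(y,\dots,y).
\]
Summing over $i$ and $G$ gives $\Psi'(w(y))=F'(y)$.

If $F'(y)\leq0$, convexity shows that $\Psi$ has no zero in $[0,w(y))$. This proves (a). If $F'(y)>0$, it has exactly one zero $v_*$ there. By \eqref{eq:forward}, the variance $v_t$ of $H_t(y)$ solves $\dd v_t/\dd t=\Psi(v_t)$ with $v_0=0$. Hence $v_t\to v_*<w(y)$, and $H_\infty(y)$ is not Bernoulli.

Now let $X'$ be any solution with mean $y$ that is not Bernoulli. Its variance is $v_*$. Put independent copies of $X'$ on the leaves at time $t$, and let $X_t'$ be the value at the root. The laws of $X_t'$ satisfy \eqref{eq:forward}, and so does the constant law of $X'$. The right-hand side of \eqref{eq:forward} is Lipschitz in total variation, so $X_t'\eqd X'$ for all $t$. The conditional mean of $X_t'$ given the tree is $H_t(y)$. Thus $\E[(X_t'-H_t(y))^2]=v_*-v_t\to0$, and $X'\eqd H_\infty(y)$.
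\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:reg}]
In (a), either $y_\infty(y_0)\in\{0,1\}$, and there is nothing to prove, or $F'(y_\infty(y_0))\leq0$, and Lemma~\ref{lem:variance}(a) applies.

For (b), let $X=H_\infty(y_c)$. Uniqueness is part of Lemma~\ref{lem:variance}(b). By monotonicity, $G(x)=1$ if and only if $G\big((\mathbf 1_{\{x_i=1\}})_i\big)=1$, and $G(x)>0$ if and only if $G\big((\mathbf 1_{\{x_i>0\}})_i\big)=1$. So \eqref{eq:rde} implies that $\Pb(X=1)$ and $\Pb(X>0)$ are zeros of $F$. As $X$ is not Bernoulli, $\Pb(X=1)<y_c<\Pb(X>0)$. On the other hand, $H_\infty(y_-)\leq X\leq H_\infty(y_+)$. Since $F'(y_\pm)\leq0$, the outer variables are Bernoulli with parameters $y_-$ and $y_+$. Therefore $\Pb(X=1)=y_-$ and $\Pb(X>0)=y_+$.

Let $\mu$ be the law of $X$ given $0<X<1$. In \eqref{eq:rde}, condition on $\mathbf G$ and on which inputs are $0$, are $1$, or lie in $(0,1)$. Substitute the constants and delete the variables that have become irrelevant. This leaves a gate whose inputs are i.i.d.\ with law $\mu$, and whose output lies in $(0,1)$ if and only if its arity is positive. Thus $\mu$ is a finite mixture of measures $G_*(\mu^{\otimes k_G})$ with $k_G\geq1$. Some branching gate $G^\circ$ has positive rate, since otherwise $F'\equiv-u$. This gate appears in the mixture. Cancelling the contribution of the identity and renormalising, we obtain an equation of the form \eqref{eq:red}.

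It remains to exclude $\mu=\delta_p$. By the symmetry between the types, we may assume $\nu_1>0$, so that $y_->0$. If $\mu=\delta_p$, then $\bar G^\circ(p)=p$. Replacing any one of the arguments $p$ by $1$ gives a value that exceeds $p$ and is taken by $X$ with positive probability. This value must be $1$. Hence $G^\circ(\omega)=\max_i\omega_i$, and $\bar G^\circ(p)>p$, a contradiction. Theorem~\ref{thm:reg} now gives \eqref{eq:law}.
\end{proof}

\section{Absolute continuity: first part of the proof of Theorem~\ref{thm:reg}}\label{sec:ac}
In this section and the next, $\mu$ is a solution of \eqref{eq:red} that is not a point mass. Substituting \eqref{eq:red} into itself gives an equation of the same form for $\mu$, whose gates are compositions of the original ones. By repeating this, we can make all arities as large as we wish. The letter $C$ stands for constants that may change from line to line.

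\subsection{The variance of a gate}
A \emph{positive polynomial} is a non-zero linear combination, with non-negative coefficients, of products of factors $x_j$ and $1-x_j$. Examples are $G$, $1-G$ and $\partial_iG$ for a branching gate $G$. The next lemma is the standard martingale proof of the inequality $w(G)\leq\sum_iw(x_i)\partial_iG$, averaged over the order of the variables.

\begin{lem}\label{lem:gate}
Let $G$ be a branching gate of arity $k$. On $(0,1)^k$, we have
\begin{equation}\label{eq:derbounds}
\prod_{j\neq i}w(x_j)\leq\partial_iG<1\qquad\text{and}\qquad w(x_i)\,\partial_iG\leq w(G).
\end{equation}
Moreover, $\partial_iG=P_i+Q_i$ for positive polynomials $P_i,Q_i$ in $(x_j)_{j\neq i}$, with at most $2k$ factors in each product, such that $P_i\geq\partial_iG/k$ and
\begin{equation}\label{eq:vardec}
w(G)=\sum_{i=1}^k w(x_i)\,P_i.
\end{equation}
\end{lem}
\begin{proof}
Let $\omega$ have independent Bernoulli coordinates with means $x_j$. Then $\partial_iG(x)=\Pb(\partial_iG(\omega)=1)$. On $\{0,1\}^k$, the function $\partial_iG$ takes the value $1$, since $G$ depends on $\omega_i$. It also takes the value $0$, since otherwise $G(\omega)=\omega_i$. This gives the first part of \eqref{eq:derbounds}.

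Reveal the coordinates of $\omega$ in some order. When $\omega_i$ is revealed, the conditional mean of $G(\omega)$ changes by $(\omega_i-x_i)$ times the conditional mean of $\partial_iG(\omega)$ given the earlier coordinates. This increment has variance $w(x_i)\,\Pb(\partial_iG(\omega)=\partial_iG(\omega')=1)$, where $\omega'$ arises from $\omega$ by resampling the coordinates that come after $i$. These variances sum to $w(G)$. Revealing $i$ last gives the second part of \eqref{eq:derbounds}.

Now choose the order uniformly at random, and put
\[
P_i=\Pb\big(\partial_iG(\omega)=1,\ \partial_iG(\omega')=1\big),\qquad Q_i=\Pb\big(\partial_iG(\omega)=1,\ \partial_iG(\omega')=0\big).
\]
Then \eqref{eq:vardec} holds. The orders with $i$ last give $P_i\geq\partial_iG/k$. Those with $i$ first give $Q_i\geq\partial_iG(1-\partial_iG)/k>0$.
\end{proof}

\subsection{Self-similarity of the weighted law}
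Let $z=\int w\dd\mu$ and $\tilde\mu(\dd x)=z^{-1}w(x)\mu(\dd x)$. The measures $\mu$ and $\tilde\mu$ have the same null sets. Let $Y,Y_1,Y_2,\dots$ be i.i.d.\ with law $\tilde\mu$. A \emph{random contraction} is a pair $(A,B)$, independent of these variables, with $A\geq0$, $B>0$ and $A+B\leq1$.

\begin{lem}[Affine self-similarity]\label{lem:spine}
\leavevmode
\begin{enumerate}
\item[(a)] There is a constant $C_\mu$ with the following property. For each $\delta\in(0,1)$, there is a random contraction $(A,B)$ with $Y\eqd A+BY$, $B\leq\delta$ and $\E[\delta/B]\leq C_\mu$.
\item[(b)] Let $\Gamma$ be a gate of arity $N$ that occurs in \eqref{eq:red} or in one of its iterates. There are $\vartheta>0$ and a random contraction $(A_*,B_*)$ with $Y\eqd A_*+B_*\Gamma(Y_1,\dots,Y_N)$ and $\E[B_*^{-\vartheta}]<\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $x_{-i}=(x_j)_{j\neq i}$. By \eqref{eq:red} and \eqref{eq:vardec}, for bounded $\psi$,
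\[
\int\psi\dd\tilde\mu=\sum_{G,i}q_G\iint\psi(G(x))\,\tilde\mu(\dd x_i)\,P_i(x_{-i})\,\mu^{\otimes(k_G-1)}(\dd x_{-i}).
\]
Taking $\psi=1$, we see that the measures $q_GP_i\,\mu^{\otimes(k_G-1)}$ define a probability law $\Lambda$ on triples $(G,i,x_{-i})$. Each triple determines an affine map $x_i\mapsto G(x)$, with slope $b=\partial_iG\in(0,1)$. The display says that $\tilde\mu$ is invariant under this random map. Since $P_i\leq\partial_iG$, we have $\E[1/b]\leq\max_Gk_G$.

(a) Take i.i.d.\ maps $h_1,h_2,\dots$ with law $\Lambda$ and slopes $b_1,b_2,\dots$, and put $B_n=b_1\cdots b_n$, $B_0=1$. Then $B_n\to0$, and $\lim_n h_1\circ\dots\circ h_n(0)$ has law $\tilde\mu$. Let $\tau$ be the first $n$ with $B_n\leq\delta$. By the strong Markov property, $\tilde\mu$ is invariant under $h_1\circ\dots\circ h_\tau$. Furthermore,
\[
\E[\delta/B_\tau]\leq\E[1/b]\sum_{n\geq0}\E\big[(\delta/B_n)\mathbf 1_{\{B_n>\delta\}}\big].
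\]
The random walk $-\log B_n$ has positive increments, so its expected number of visits to a unit interval is bounded uniformly in the interval. The sum is therefore at most $C\sum_{j\geq0}e^{-j}$.

(b) Construct $\Lambda$ from an equation in which $\Gamma$ occurs. By Lemma~\ref{lem:gate}, $P_1\geq N^{-1}\prod_{j\geq2}w(x_j)$ for this gate. Hence the component of $\Lambda$ with $(G,i)=(\Gamma,1)$ dominates $q\,\tilde\mu^{\otimes(N-1)}$, where $q=q_\Gamma z^{N-1}/N\in(0,1)$. So $Y$ is distributed as $\Gamma(Y_1,\dots,Y_N)$ with probability $q$, and as $A'+B'Y$ with probability $1-q$, where $(A',B')$ is a random contraction with $\E[1/B']<\infty$. Iterate until the first alternative occurs. Then $B_*$ is a product of a geometric number of independent copies of $B'$. It remains to choose $\vartheta>0$ with $(1-q)\E[(B')^{-\vartheta}]<1$.
\end{proof}

\subsection{Fourier decay}
Let $\varphi(\xi)=\E[e^{\ii\xi Y}]$. Fix a branching gate $\Gamma$ of arity $N$. For $\xi\geq2$, put $\delta=\xi^{-4/5}$. By Lemma~\ref{lem:spine}(a), we can realise $\mathbf Y=(Y_1,\dots,Y_N)$ as $Y_i=A_i+B_iY_i'$. Here the $(A_i,B_i)$ are i.i.d.\ with $B_i\leq\delta$ and $\E[\delta/B_i]\leq C_\mu$, and the $Y_i'$ are i.i.d.\ with law $\tilde\mu$ and independent of them. Let $\mathbf A=(A_1,\dots,A_N)$. The second derivatives of $\Gamma$ are bounded by $1$, so
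\[
\Big|\Gamma(\mathbf Y)-\Gamma(\mathbf A)-\sum_i\partial_i\Gamma(\mathbf A)B_iY_i'\Big|\leq N^2\delta^2.
\]
Note that $\delta+\xi\delta^2\leq2\xi^{-3/5}$. Integrating out the $Y_i'$, we obtain for every Lipschitz function $W:[0,1]^N\to[0,1]$
\begin{equation}\label{eq:lin}
\big|\E\big[W(\mathbf Y)e^{\ii\xi\Gamma(\mathbf Y)}\big]\big|\leq\E\Big[W(\mathbf A)\prod_{i=1}^N\big|\varphi\big(\xi\,\partial_i\Gamma(\mathbf A)B_i\big)\big|\Big]+C\xi^{-3/5},
\end{equation}
where $C$ depends only on $N$ and $W$.

\begin{lem}[Polynomial decay]\label{lem:decay}
There is $\alpha\in(0,1)$ such that $|\varphi(\xi)|\leq C|\xi|^{-\alpha}$ for all $\xi\neq0$.
\end{lem}
\begin{proof}
Let $m(R)=\sup_{|\xi|\geq R}|\varphi(\xi)|$ and $m(\infty)=\lim_{R\to\infty}m(R)$. Since $Y$ is not constant, there is $\xi_0>0$ with $|\varphi|<1$ on $(0,\xi_0]$. For $\xi>\xi_0$, apply Lemma~\ref{lem:spine}(a) with $\delta=\xi_0/\xi$. Then $|\varphi(\xi)|\leq\E|\varphi(\xi B)|$, and $\xi B\in[\xi_0/(2C_\mu),\xi_0]$ with probability at least $1/2$. Hence $m(\infty)<1$.

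Choose a gate $\Gamma$ of arity $N\geq21$ in an iterate of \eqref{eq:red}, and consider \eqref{eq:lin} with $W=1$. By Markov's inequality, $\Pb(B_i<\delta\xi^{-1/20})\leq C\xi^{-1/20}$. By \eqref{eq:derbounds}, $\E[1/\partial_i\Gamma(\mathbf Y)]\leq z^{1-N}$. Since $|\partial_i\Gamma(\mathbf Y)-\partial_i\Gamma(\mathbf A)|\leq N\delta$, we also have $\Pb(\partial_i\Gamma(\mathbf A)<\xi^{-1/20})\leq C\xi^{-1/20}$. Outside these events, all arguments of $\varphi$ in \eqref{eq:lin} are at least $\xi^{1/10}$. Thus
\[
\big|\E\big[e^{\ii\xi\Gamma(\mathbf Y)}\big]\big|\leq m(\xi^{1/10})^{21}+C\xi^{-1/20}.
\]
Combine this with Lemma~\ref{lem:spine}(b) and the bound $\Pb(B_*<\xi^{-1/2})\leq C\xi^{-\vartheta/2}$. We find $\varepsilon>0$ such that
\begin{equation}\label{eq:boot}
m(R)\leq m(R^{1/20})^{21}+CR^{-\varepsilon},\qquad R\geq4.
\end{equation}
Letting $R\to\infty$ gives $m(\infty)\leq m(\infty)^{21}$, so $m(\infty)=0$. Choose $R_0\geq4$ so large that $m(R_0)\leq1/2$ and $CR_0^{-\varepsilon M}\leq2^{-M-1}$ for all $M\geq1$. By \eqref{eq:boot} and induction, $m(R_0^{20^n})\leq2^{-20^n}$ for all $n\geq0$. The claim follows with $\alpha=\log2/(20\log R_0)$.
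\end{proof}

\begin{proposition}\label{prop:ac}
The measure $\mu$ is absolutely continuous.
\end{proposition}
\begin{proof}
Choose a gate $\Gamma$ of arity $N\geq3/\alpha$ in an iterate of \eqref{eq:red}. Let $W$ be Lipschitz with compact support in $(0,1)^N$ and $\E[W(\mathbf Y)]>0$. On this support, the $\partial_i\Gamma$ are bounded away from $0$. By Lemma~\ref{lem:decay} and the independence of the $B_i$, the expectation on the right of \eqref{eq:lin} is at most
\[
C\prod_{i=1}^N\E\big[(\xi B_i)^{-\alpha}\big]\leq C(\xi\delta)^{-N\alpha}\leq C\xi^{-3/5}.
\]
So the non-zero measure $\Gamma_*(W\tilde\mu^{\otimes N})$ has a square-integrable Fourier transform and hence a density. It is bounded by a multiple of $\mu$. Consequently, the singular part of $\mu$ has mass $m_{\rm s}<1$.

A branching gate is affine with positive slope in each variable. So $G_*(\mu_1\otimes\dots\otimes\mu_k)$ is absolutely continuous as soon as one of the $\mu_i$ is. Inserting the Lebesgue decomposition of $\mu$ into \eqref{eq:red} gives $m_{\rm s}\leq\sum_Gq_Gm_{\rm s}^{k_G}\leq m_{\rm s}^2$. Thus $m_{\rm s}=0$.
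\end{proof}

\section{Analyticity and positivity: second part of the proof of Theorem~\ref{thm:reg}}\label{sec:analytic}
Time plays no role in this section, and we use the letter $t$ for the log-odds coordinate, so that $x(t)=e^t/(1+e^t)$. Let $g$ be the density of $\mu$ in this coordinate, and let $K$ be the largest arity in \eqref{eq:red}.

\subsection{Lifting the translations}
Fix a gate $G$ of arity $k$ in \eqref{eq:red}. In the new coordinates, it is a smooth map $T:\R^k\to\R$ with
\[
\partial_iT=\frac{w(x_i)\,\partial_iG}{w(G)}\in(0,1],
\]
by \eqref{eq:derbounds}. For $g_1,\dots,g_k\in L^1(\R)$, let $G[g_1,\dots,g_k]$ be the density of the image of $\prod_ig_i(t_i)\dd t_i$ under $T$. This operation is multilinear, and $\|G[g_1,\dots,g_k]\|_1\leq\prod_i\|g_i\|_1$. Equation \eqref{eq:red} now reads
\[
g=\Ts(g),\qquad\text{where}\quad\Ts(h)=\sum_Gq_G\,G[h,\dots,h].
\]

Put $\lambda_i=P_i/(P_i+Q_i)\in(0,1)$, viewed as a function on $\R^k$. It does not depend on $t_i$, and \eqref{eq:vardec} says that
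\begin{equation}\label{eq:lift}
\sum_i\lambda_i\,\partial_iT=1.
\end{equation}
The vector field $\lambda=(\lambda_1,\dots,\lambda_k)$ is thus bounded and divergence-free. Its flow $(\Phi_\tau)_{\tau\in\R}$ preserves Lebesgue measure and satisfies $T\circ\Phi_\tau=T+\tau$. Let $\Sigma=\{T=0\}$. Then $(\tau,p)\mapsto\Phi_\tau(p)$ is a diffeomorphism from $\R\times\Sigma$ onto $\R^k$. The pull-back of Lebesgue measure is invariant under translations in $\tau$. It therefore has the form $\dd\tau\,\sigma(\dd p)$, where $\sigma$ has a smooth positive density on $\Sigma$. We work with the version
\begin{equation}\label{eq:fibre}
G[g_1,\dots,g_k](\tau)=\int_\Sigma\prod_ig_i\big(\Phi_\tau(p)_i\big)\,\sigma(\dd p).
\end{equation}

For a function $h$ that is holomorphic on the strip $\{|\operatorname{Im}\zeta|<\theta\}$, define
\[
h^*_\theta(t)=\sup\{|h(t+\zeta)|:\zeta\in\mathbb C,\ |\zeta|<\theta\}\quad(t\in\R),\qquad\|h\|_{(\theta)}=\int_\R h_\theta^*(t)\dd t.
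\]
Let $\As_\theta$ be the space of those $h$ with $\|h\|_{(\theta)}<\infty$. On every smaller strip, such an $h$ is bounded by a constant multiple of $\|h\|_{(\theta)}$. By dominated convergence, $h^*_{\theta'}\to|h|$ in $L^1(\R)$ as $\theta'\downarrow0$.

\begin{lem}[Complex translations]\label{lem:flow}
Let $\theta_0=1/(4K)$. There are continuous functions $\beta_i:\R^k\to(0,1)$, with $\beta_i$ independent of $t_i$, such that the following holds for all $\theta\leq\theta_0$. If $g_1,\dots,g_k\in\As_\theta$, then \eqref{eq:fibre} is the restriction to $\R$ of an element of $\As_\theta$, and
\begin{equation}\label{eq:algebra}
\|G[g_1,\dots,g_k]\|_{(\theta)}\leq\int_{\R^k}\prod_i(g_i)^*_{\beta_i(t)\theta}(t_i)\dd t\leq\prod_i\|g_i\|_{(\theta)}.
\end{equation}
\end{lem}
\begin{proof}
If $|\operatorname{Im}\zeta|\leq\theta_0$, then the arguments of $x(\zeta)=1/(1+e^{-\zeta})$ and $1-x(\zeta)=1/(1+e^{\zeta})$ lie in $[-\theta_0,\theta_0]$. On the product of $k$ such strips, $P_i$ and $Q_i$ are therefore non-zero, with arguments in $[-1/2,1/2]$. Hence $\operatorname{Re}(Q_i/P_i)>0$, and $\lambda_i=1/(1+Q_i/P_i)$ is holomorphic with $|\lambda_i|<1$. For $t\in\R^k$, let $\beta_i(t)$ be the maximum of $|\lambda_i|$ on the closed polydisc of radius $\theta_0$ around $t$. By Picard iteration in this polydisc, $\tau\mapsto\Phi_\tau(t)$ extends holomorphically to the disc $|\zeta|<\theta_0$, and
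\[
|\Phi_\zeta(t)_i-t_i|\leq\beta_i(t)\,|\zeta|.
\]

Let $J(t)=\prod_i(g_i)^*_{\beta_i(t)\theta}(t_i)$ and $M(\tau)=\int_\Sigma J(\Phi_\tau(p))\,\sigma(\dd p)$. Then $\int_\R M=\int_{\R^k}J<\infty$. For each real $\tau$ with $M(\tau)<\infty$, the function
\[
\zeta\longmapsto\int_\Sigma\prod_ig_i\big(\Phi_\zeta(\Phi_\tau(p))_i\big)\,\sigma(\dd p)
\]
is holomorphic on $|\zeta|<\theta$ and bounded by $M(\tau)$. For real $\zeta$, it equals \eqref{eq:fibre} at $\tau+\zeta$. These $\tau$ have full measure, so the discs of radius $\theta$ around them cover the strip. The extensions agree where two discs overlap, since the overlap is connected and contains a real interval. This gives the extension to the strip and \eqref{eq:algebra}.
\end{proof}

\begin{lem}[Interpolation]\label{lem:interp}
For $\beta,\eta\in(0,1)$, there is a constant $C_*$ such that
\[
\|h\|_{(\beta\theta)}\leq\eta\|h\|_{(\theta)}+C_*\|h\|_1\qquad\text{for all $\theta>0$ and $h\in\As_\theta$.}
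\]
\end{lem}
\begin{proof}
There is a constant $C$ such that every holomorphic $\psi$ on the unit disc satisfies
\[
\sup_{|\zeta|\leq\beta}|\psi|\leq\eta\sup_{|\zeta|<1}|\psi|+C\int_{-1}^1|\psi(\tau)|\dd\tau.
\]
Otherwise, there would be a sequence with $\sup_{|\zeta|\leq\beta}|\psi_n|=1$, $|\psi_n|\leq1/\eta$ and $\int_{-1}^1|\psi_n|\to0$. By Montel's theorem, it would have a non-zero limit that vanishes on $(-1,1)$, which is impossible. Apply the inequality to $\psi(\zeta)=h(t+\theta\zeta)$ and integrate over $t$.
\end{proof}

\subsection{A contraction with fixed point $g$}
Let $n_\delta$ be the centred normal density with variance $\delta^2$, and let $S_\delta h=n_\delta*h$. For $h\in L^1$, we have $S_\delta h\in\As_\theta$ and $\|S_\delta h\|_{(\theta)}\leq\|n_\delta\|_{(\theta)}\|h\|_1$ for all $\theta$. The map $\Ts$ need not contract near $g$. We therefore replace its low frequencies by those of $g$, and define
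\[
\mathcal R(h)=\Ts(h)+S_\delta\big(g-\Ts(h)\big).
\]

\begin{lem}\label{lem:contraction}
There are $\delta>0$ and $\varepsilon_0\in(0,1)$ such that $\|\mathcal R(h)-g\|_1\leq\frac12\|h-g\|_1$ whenever $\|h-g\|_1\leq\varepsilon_0$.
\end{lem}
\begin{proof}
Let $\phi\in C_c^\infty(\R)$ and $\rho\in L^1$. Consider $\ell=G[\phi,\dots,\rho,\dots,\phi]$, with $\rho$ in position $i$. Put $D=\sum_{j\neq i}\partial_jT$. By \eqref{eq:lift}, $D\geq1-\lambda_i\partial_iT\geq1-\lambda_i$. So $D$ is bounded below, uniformly in $t_i$, when the other coordinates lie in the support of $\phi$. Moreover, $D$ is a quotient of positive polynomials in $x_1,\dots,x_k$. As $\log x(t)$ and $\log(1-x(t))$ have bounded derivatives, so does $\log D$. For $\psi\in C_c^\infty(\R)$, write $\psi'(T)=D^{-1}\sum_{j\neq i}\partial_j(\psi\circ T)$ and integrate by parts:
\[
\Big|\int\psi'\ell\,\Big|=\Big|\int_{\R^k}\psi(T)\,\rho(t_i)\sum_{j\neq i}\partial_j\Big(D^{-1}\prod_{l\neq i}\phi(t_l)\Big)\dd t\,\Big|\leq C_\phi\|\psi\|_\infty\|\rho\|_1.
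\]
Thus $\ell$ has total variation at most $C_\phi\|\rho\|_1$, and $\|\ell-S_\delta\ell\|_1\leq C_\phi\,\delta\,\|\rho\|_1$.

Let $\mathcal L\rho=\sum_Gq_G\sum_iG[g,\dots,\rho,\dots,g]$, again with $\rho$ in position $i$. Choose first $\phi$ close to $g$ in $L^1$, and then $\delta$ small. By the above, we can achieve $\|(I-S_\delta)\mathcal L\rho\|_1\leq\frac14\|\rho\|_1$ for all $\rho$. For $\|\rho\|_1\leq1$, we have $\|\Ts(g+\rho)-g-\mathcal L\rho\|_1\leq2^K\|\rho\|_1^2$. Since $\mathcal R(h)-g=(I-S_\delta)(\Ts(h)-g)$, the claim holds with $\varepsilon_0=2^{-K-3}$.
\end{proof}

\begin{proposition}\label{prop:analytic}
We have $g\in\As_\theta$ for some $\theta\in(0,\theta_0]$.
\end{proposition}
\begin{proof}
We show that the iterates of $\mathcal R$, started from a regular function near $g$, stay bounded in $\As_\theta$. Fix $\delta$ and $\varepsilon_0$ as in Lemma~\ref{lem:contraction}. The remaining constants are chosen in the following order.
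\begin{enumerate}
\item Put $C_K=K^23^K$ and $\eta=1/(16C_K)$. Choose $L$ with $\int_{|t|>L}g\leq\eta$.
\item Let $\beta<1$ be the maximum of the functions $\beta_i$, over all gates and all $i$, on the set where $|t_j|\leq L$ for $j\neq i$. Let $C_*$ be given by Lemma~\ref{lem:interp} for $\beta$ and $\eta$.
\item Choose $0<\varepsilon\leq\min(\eta,\varepsilon_0)$ with $(2C_KC_*+2^{K+2})\varepsilon\leq\eta/2$. Choose $h_0=S_{\delta'}g$ with $\|h_0-g\|_1\leq\varepsilon$.
\item Choose $\theta\leq\theta_0$ so small that
\[
\|n_\delta\|_{(\theta)}\leq2,\quad\|(h_0)^*_\theta-h_0\|_1\leq\varepsilon,\quad\|\Ts(h_0)-h_0\|_{(\theta)}\leq\|\Ts(h_0)-h_0\|_1+\varepsilon.
\]
This is possible because $n_\delta$, $h_0$ and $\Ts(h_0)$ belong to $\As_{\theta_0}$.
\end{enumerate}
In particular, $\|h_0\|_{(\theta)}\leq2$ and $\int_{|t|>L}(h_0)^*_\theta\leq3\eta$.

Let $h_{n+1}=\mathcal R(h_n)$ and $\rho_n=h_n-h_0$. Then $h_n\in\As_\theta$ by Lemma~\ref{lem:flow}, and $\|h_n-g\|_1\leq2^{-n}\varepsilon$ by Lemma~\ref{lem:contraction}. Hence $\|\rho_n\|_1\leq2\varepsilon$ and $\|\Ts(h_n)-g\|_1\leq2^K\varepsilon$. We prove by induction that $\|\rho_n\|_{(\theta)}\leq\eta$. This is clear for $n=0$. Write
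\[
\rho_{n+1}=S_\delta\big(g-\Ts(h_n)\big)+\big(\Ts(h_0)-h_0\big)+\big(\Ts(h_0+\rho_n)-\Ts(h_0)\big).
\]
The norms of the first two terms add up to at most $2^{K+1}\varepsilon+(2^K+2)\varepsilon\leq2^{K+2}\varepsilon$. Expand the third term by multilinearity and use \eqref{eq:algebra}. For a summand that contains $\rho_n$ only once, in position $i$, split the integral according to whether $|t_j|\leq L$ for all $j\neq i$. If so, then $\beta_i(t)\leq\beta$. With Lemma~\ref{lem:interp}, we obtain
\begin{align*}
\|\Ts(h_0+\rho_n)-\Ts(h_0)\|_{(\theta)}&\leq C_K\Big(\|\rho_n\|_{(\theta)}^2+\|\rho_n\|_{(\beta\theta)}+3\eta\|\rho_n\|_{(\theta)}\Big)\\
&\leq5C_K\eta^2+2C_KC_*\varepsilon.
\end{align*}
Altogether, $\|\rho_{n+1}\|_{(\theta)}\leq5\eta/16+\eta/2\leq\eta$.

By Montel's theorem, a subsequence of $(h_n)$ converges locally uniformly on the strip. The limit lies in $\As_\theta$ by Fatou's lemma, and it equals $g$ almost everywhere on $\R$.
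\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
In view of Propositions~\ref{prop:ac} and~\ref{prop:analytic}, only positivity remains to be shown. By Lemma~\ref{lem:flow}, the identity $g=\Ts(g)$ holds at every $\tau\in\R$ for the version \eqref{eq:fibre}. The zero set $Z$ of $g$ is discrete. All partial derivatives of $T$ are positive and $k\geq2$, so each coordinate function has non-vanishing differential on the hypersurface $\{T=\tau\}$. Hence, for $\sigma$-almost every $p$, no coordinate of $\Phi_\tau(p)$ lies in $Z$. The integrand in \eqref{eq:fibre} is thus positive almost everywhere, and $g(\tau)>0$.
\end{proof}

\section{Behaviour at the endpoints: proofs related to Section~\ref{sec:pairwise}}\label{sec:boundary}
We need a weighted form of the renewal density theorem. Results of this kind are classical; we derive the version we need from the key renewal theorem \cite[Ch.~XI]{Feller}.

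\begin{lem}\label{lem:renewal}
Let $v$ be a probability density on $(0,\infty)$ with mean $m$. Assume that $v\in L^p$ for some $p>1$, and that $v(t)\leq Ce^{-\varepsilon t}$ for some $\varepsilon>0$ and all $t\geq1$. If $c_n\geq0$ and $c_n\sim n^{-\beta}$ with $\beta\geq0$, then $\sum_{n\geq1}c_nv^{*n}(t)\sim m^{\beta-1}t^{-\beta}$ as $t\to\infty$.
\end{lem}
\begin{proof}
Each convolution power decays exponentially, because $v^{*n}(t)\leq n\sup_{\tau\geq t/n}v(\tau)$. By Young's inequality, some power is bounded and continuous, and hence directly Riemann integrable. The key renewal theorem gives $\sum_nv^{*n}(t)\to1/m$.

Let $M(\lambda)=\int e^{\lambda t}v(t)\dd t$. For small $|\lambda|$, the same argument applies to $v_\lambda(t)=e^{\lambda t}v(t)/M(\lambda)$, so $\sum_nv_\lambda^{*n}(t)$ stays bounded as $t\to\infty$. We have $v^{*n}(t)=e^{-\lambda t}M(\lambda)^nv_\lambda^{*n}(t)$ and $\log M(\lambda)=m\lambda+O(\lambda^2)$. Fix $\eta>0$. A small positive $\lambda$ shows that the terms with $nm\leq(1-\eta)t$ have an exponentially small sum. A small negative $\lambda$ does the same for $nm\geq(1+\eta)t$. For the remaining terms, $c_n=(1+O(\eta))(t/m)^{-\beta}$ when $t$ is large. Now let $\eta\to0$.
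\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
\emph{Step 1: the reduced equation.} We carry out the reduction of Section~\ref{sec:atoms}. With $d=\ymax-\ymin$, the branching gates $x_1x_2$, $x_1\oplus x_2$ and $x_1(x_2\oplus x_3)$ arise at the rates
\[
\big(s+2\gamma(1-\ymax)\big)d^2,\qquad\gamma\,\ymin d^2\qquad\text{and}\qquad\gamma d^3.
\]
The zeros of the cubic \eqref{eq:pair} sum to $2+s/\gamma$, so $s+2\gamma(1-\ymax)=\gamma(\ymin+y_c-\ymax)$. After normalisation, the three gates therefore have the weights $a,b,c$ of \eqref{eq:abc}. We have $\ymin>0$, since $\nu_1=0$ would force $F<0$ on $(0,1]$. Thus $0\leq a<b<1/2$ and $0<c<1$. Moreover, $a=0$ if and only if $s=0$ and $\ymax=1$, that is, $s=\nu_0=0$.

\smallskip
\emph{Step 2: a random sum.} Let $X,X_1,X_2,X_3$ be i.i.d.\ with density $f$. We treat the two endpoints together.
\begin{itemize}
\item At $0$, put $U=-\log X$, $V=-\log(X_1\oplus X_2)$ and $(p_0,p_1,p_2)=(b,c,a)$.
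\item At $1$, put $U=-\log(1-X)$, $V=-\log(1-Z)$ and $(p_0,p_1,p_2)=(1-b,0,b)$. Here $Z$ is $X_1X_2$ with probability $a/(1-b)$, and $X_1(X_2\oplus X_3)$ otherwise.
\end{itemize}
Let $U_1,U_2,U_3$ be copies of $U$, independent of each other and of $V$. In both cases, $U$ is distributed as $V$, $U_1+V$ or $U_1+U_2$ with probabilities $p_0,p_1,p_2$. Also, $V$ is stochastically smaller than $\min(U_1,U_2+U_3)$.

Since $p_2<p_0$, the branching process with offspring law $(p_0,p_1,p_2)$ dies out. Iterating the equation shows that $U$ is a sum of $N$ independent copies of $V$, with $N$ independent of them. The generating function $R(z)=\sum_{n\geq1}\pi_nz^n$ of $N$ solves $R=p_0z+p_1zR+p_2R^2$. Thus $R(z)=p_0z/(1-p_1z)$ if $p_2=0$, and otherwise
\[
R(z)=\frac{1-p_1z-\sqrt{(1-p_1z)^2-4p_0p_2z}}{2p_2}.
\]
The discriminant decreases on $[0,1]$ to the value $(p_0-p_2)^2>0$. So the radius of convergence of $R$ is
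\[
z_*=\big(\sqrt{p_0p_2}+\sqrt{p_0p_2+p_1}\,\big)^{-2}>1.
\]
If $p_2>0$, then $z_*$ is a simple zero of the discriminant, and the only one of smallest modulus. By the standard coefficient asymptotics for a square-root singularity \cite[Ch.~VI]{FS}, and directly if $p_2=0$, there is a constant $C'>0$ with
\begin{equation}\label{eq:pin}
\pi_nz_*^n\sim C'n^{-\beta},\qquad\beta=\begin{cases}3/2,&p_2>0,\\0,&p_2=0.\end{cases}
\end{equation}

\smallskip
\emph{Step 3: the exponent.} We first show that $U$ has an exponential moment. For $M<\infty$ and $\lambda\geq0$, let $e_U(\lambda)=\E[e^{\lambda\min(U,M)}]-1$, and define $e_V$ in the same way. Then $1+e_U\leq R(1+e_V)$. Fix $e_0\in(0,z_*-1)$. There is a constant $K_0$, independent of $M$, such that $e_U\leq K_0e_V$ whenever $e_V\leq e_0$. Choose $L$ with $\Pb(U_2+U_3>L)\leq1/(2K_0)$. The stochastic bound on $V$ gives
\[
e_V(\lambda)\leq e^{\lambda L}-1+e_U(\lambda)/(2K_0).
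\]
So $e_V(\lambda)\leq e_0$ implies $e_V(\lambda)\leq2(e^{\lambda L}-1)$. Choose $\lambda_0>0$ with $2(e^{\lambda_0L}-1)<e_0$. The continuous function $e_V$ vanishes at $0$ and cannot reach $e_0$ on $[0,\lambda_0]$. Hence $e_U(\lambda_0)\leq K_0e_0$, and we may let $M\to\infty$.

Let $\kappa=\sup\{\lambda:\E[e^{\lambda U}]<\infty\}>0$. We have $\E[e^{\lambda U}]=R(\E[e^{\lambda V}])$, and $\E[e^{\lambda V}]\to\infty$ as $\lambda\to\infty$. Therefore $\kappa<\infty$. Since $\E[e^{\lambda V}]\leq\E[e^{\lambda U/2}]^3$, the function $\E[e^{\lambda V}]$ is finite, continuous and strictly increasing on $[0,2\kappa)$. It follows that
\begin{equation}\label{eq:kappa}
\E[e^{\kappa V}]=z_*\qquad\text{and}\qquad\E[e^{\kappa U}]=R(z_*).
\end{equation}
At $0$, the first identity is the stated equation for $\kappa_0=\kappa$. At $1$, we have $R(z_*)=1/(2b)$, and the second identity is the equation for $\kappa_1=\kappa$. Put $\bar x=\E[X]=(y_c-\ymin)/d$, and note that $2b=1-c\bar x$. By Jensen's and Bernoulli's inequalities,
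\[
(1-\bar x)^{\kappa_1}\geq2b=1-c\bar x>(1-\bar x)^c.
\]
Thus $\kappa_1<c$.

\smallskip
\emph{Step 4: the density.} Let $\ell$ be the density of the log-odds of $e^{-V}$. Up to a reflection, it is a mixture of functions $G[g,\dots,g]$. So it lies in $\As_\theta$, and each of its derivatives is bounded on $\R$. On an interval $J$ of length $\eta\leq1$, Taylor's formula and the equivalence of norms on polynomials of degree less than $n$ give $\sup_J\ell\leq C_n(\eta^{-1}\int_J\ell+\eta^n)$. For a unit interval $I$, take $\eta=(\int_I\ell)^{1/(n+1)}$ to obtain
\begin{equation}\label{eq:point}
\sup_I\ell\leq2C_n\Big(\int_I\ell\Big)^{n/(n+1)},\qquad n\geq1.
\end{equation}
By Step 3, $\Pb(V>t)\leq Ce^{-3\kappa t/2}$. By Step 3 for the opposite endpoint, $\Pb(V<t)\leq\Pb(U<t)/p_0\leq Ct^{\varepsilon}$ for some $\varepsilon>0$. The density of $V$ is $v(t)=\ell(-\log(e^t-1))/(1-e^{-t})$. So \eqref{eq:point} with $n=5$ gives
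\[
v(t)\leq Ce^{-5\kappa t/4}\quad(t\geq1),\qquad v(t)\leq Ct^{5\varepsilon/6-1}\quad(t\leq1).
\]
By \eqref{eq:kappa}, $\tilde v(t)=e^{\kappa t}v(t)/z_*$ is a probability density, and these bounds show that it satisfies the assumptions of Lemma~\ref{lem:renewal}. The density $f_U$ of $U$ is continuous, and
\[
e^{\kappa t}f_U(t)=\sum_{n\geq1}\pi_nz_*^n\,\tilde v^{*n}(t)\qquad\text{for almost every $t$.}
\]
By \eqref{eq:pin} and Lemma~\ref{lem:renewal}, $f_U(t)\sim C''e^{-\kappa t}t^{-\beta}$ for some $C''>0$. Finally, $f_U(-\log x)/x$ equals $f(x)$ for the endpoint $0$, and $f(1-x)$ for the endpoint $1$. This completes the proof.
\end{proof}

\end{document}
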